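\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \eps {\varepsilon}
\def \id {{\rm Id}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\newcommand{\CP}{C_{\mathrm{P}}}
\newcommand{\CT}{C_{\mathrm{T}}}
\newcommand{\CSG}{C_{\mathrm{SG}}}
\newcommand{\eKL}{\eta_{\mathrm{KL}}}
\newcommand{\echi}{\eta_{\chi^2}}
\newcommand{\cN}{\mathcal N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Contraction under the heat flow for arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be a probability measure on $\RR^n$, let $\mu_s$ be its convolution with a Gaussian of covariance $s\cdot\id$, and let $\eKL(\mu,s)$ be the corresponding strong data-processing coefficient. We prove two-sided, dimension-free estimates with no assumption on $\mu$. At all times, $1-\eKL(\mu,s)$ lies between $s/(4\CLS(\mu_{s/2}))$ and $4s/\CLS(\mu_{2s})$, where $\CLS$ is the log-Sobolev constant. At large times, $\eKL(\mu,s)=\CSG(\mu)/s+O(s_*^2/s^2)$, where $\CSG$ is the subgaussian constant and $s_*$ is the time at which $\eKL$ reaches $1/2$. This error term is optimal up to a universal factor. We also sharpen the bound of Klartag and Ordentlich on the $\chi^2$ coefficient, and we show that relative entropy need not be log-convex along the heat flow, even when $\mu$ is log-concave.
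\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on $\RR^n$ that is not a point mass. Write $\mu_s$ for the law of $X+\sqrt s Z$, where $X\sim\mu$ and $Z$ is an independent standard Gaussian vector. With $D$ denoting the Kullback-Leibler (KL) divergence, the \emph{contraction coefficient} of $\mu$ at time $s>0$ is
$$
\eKL(\mu,s)=\sup_{\nu:\ 0<D(\nu\|\mu)<\infty}\frac{D(\nu_s\|\mu_s)}{D(\nu\|\mu)} .
$$
Replacing $D$ by the $\chi^2$-divergence defines $\echi(\mu,s)$. This is the squared maximal correlation of $X$ and $X+\sqrt sZ$, and $\echi\le\eKL\le1$, see \cite[Chapter 33]{PW}. Both coefficients are non-increasing in $s$. For $0<\alpha<1$, the \emph{blurring times} $s^{\mathrm{KL}}_\mu(\alpha)$ and $s^{\chi^2}_\mu(\alpha)$ are the infima of the times at which the respective coefficient is at most $\alpha$. The half-blurring time is
$$ s_*(\mu)=s^{\mathrm{KL}}_\mu(1/2)\in[0,\infty]. $$

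The Poincar\'e constant $\CP(\mu)$ and the log-Sobolev constant $\CLS(\mu)$ are the best constants in
$$
\Var_\mu f\le \CP(\mu)\int|\nabla f|^2d\mu,\qquad D(f\mu\|\mu)\le\frac{\CLS(\mu)}2\int\frac{|\nabla f|^2}{f}\,d\mu,
$$
where in the second inequality $f$ is a probability density with respect to $\mu$. Klartag and Ordentlich \cite{KO} showed that for every $\mu$,
\begin{equation}\label{KOupper}
\echi(\mu,s)\le\frac{\CP(\mu)}{\CP(\mu)+s},\qquad \eKL(\mu,s)\le\frac{\CLS(\mu)}{\CLS(\mu)+s},
\end{equation}
and that for log-concave $\mu$,
\begin{equation}\label{KOlower}
\echi(\mu,s)\ge e^{-s/\CP(\mu)},\qquad \eKL(\mu,s)\ge1-\frac{s}{\CLS(\mu)} .
\end{equation}
In \cite{KO} the last inequality depends on a regularity conjecture. An unconditional proof is given by Li and Zadik \cite{LZ}.

These bounds leave two gaps. Without log-concavity, \eqref{KOupper} has no converse: for a measure on two points both constants are infinite, yet both coefficients tend to zero. Moreover, even for log-concave measures, \eqref{KOupper} and \eqref{KOlower} match only as $s\to0$. Our purpose is to close both gaps.

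\medskip
We shall use two more constants. Write $b(\mu)$ for the barycenter of $\mu$.
\begin{itemize}
\item The \emph{subgaussian constant} $\CSG(\mu)=\CSG(X)$ is the least $K\in[0,\infty]$ such that $\EE e^{\theta\cdot(X-\EE X)}\le e^{K|\theta|^2/2}$ for all $\theta\in\RR^n$. It is infinite if $X$ is not integrable. By the Gibbs variational principle (see \cite{BG}), it is also the least $K$ such that
\begin{equation}\label{dualSG}
|b(\nu)-b(\mu)|^2\le2K\,D(\nu\|\mu)\qquad\text{for all }\nu .
\end{equation}
Note that $\CSG(\mu_s)=\CSG(\mu)+s$.
\item The \emph{transport constant} $\CT(\mu)$ is the least $T$ such that $W_2^2(\nu,\mu)\le2T\,D(\nu\|\mu)$ for all $\nu$, where $W_2\in[0,\infty]$ is the quadratic Wasserstein distance.
\item We have $\|\Cov(\mu)\|_{op}\le\CSG(\mu)\le\CT(\mu)\le\CLS(\mu)$, the last inequality being the Otto-Villani theorem \cite{OV,Goz}. For $\cN(x,s\,\id)$ all four quantities equal $s$, see \cite{Tal}.
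\end{itemize}

\subsection{Main results on $\chi^2$ divergence}

Our first theorem brings the covariance of $\mu$ into the upper bound.

\begin{theorem}\label{thm:chi}
Suppose that $\CP=\CP(\mu)<\infty$, and set $\sigma^2=\|\Cov(\mu)\|_{op}$. Given $s>0$ and an integer $N\ge0$, define $c_N=\CP$ and
$$
c_k=\sigma^2+(\CP-\sigma^2)\,\frac{c_{k+1}}{c_{k+1}+s/(k+2)}\qquad(k=N-1,\ldots,0).
$$
Then
\begin{equation}\label{eq:chi}
\frac{\sigma^2}{\sigma^2+s}\le\echi(\mu,s)\le\frac{c_0}{c_0+s}.
\end{equation}
In particular, taking $N=1$, the upper bound holds with
$\displaystyle c_0=\sigma^2+\frac{2\CP(\CP-\sigma^2)}{2\CP+s}$.
\end{theorem}

The case $N=0$ is \eqref{KOupper}. The case $N=1$ is strictly better for every $s>0$, unless $\CP=\sigma^2$, in which case both sides of \eqref{eq:chi} coincide. It shows that $s\,\echi(\mu,s)\to\sigma^2$, and that
\begin{equation}\label{chitime}
0\le s^{\chi^2}_\mu(\alpha)-\sigma^2\Big(\frac1\alpha-1\Big)\le\frac{2\CP(\CP-\sigma^2)}{\sigma^2}\qquad(0<\alpha<1).
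\end{equation}
Larger values of $N$ matter when the covariance is small. If $\sigma^2/\CP\to0$ with $s/\CP$ fixed, the upper bound tends to the reciprocal of $\sum_{j=0}^{N+1}(s/\CP)^j/j!$, which approaches $e^{-s/\CP}$ as $N\to\infty$.

\subsection{Main results on KL-divergence}

The next theorem is a converse to \eqref{KOupper} for arbitrary measures. The price of dropping log-concavity is that the log-Sobolev constant is evaluated along the flow.

\begin{theorem}\label{thm:LSI}
For any probability measure $\mu$ and any $s,t>0$,
\begin{equation}\label{eq:LSI}
\CLS(\mu_{s+t})\le(s+t)\left(1+\frac{s}{t\,(1-\eKL(\mu,s))}\right).
\end{equation}
Consequently, for all $s>0$,
\begin{equation}\label{eq:twosided}
\frac{s}{4\,\CLS(\mu_{s/2})}\le1-\eKL(\mu,s)\le\frac{4s}{\CLS(\mu_{2s})}.
\end{equation}
Moreover, $\inf\{s:\eKL(\mu,s)<1\}=\inf\{s:\CLS(\mu_s)<\infty\}$, and
$$ \bar s/2\le s_*(\mu)\le4\bar s,\qquad\text{where}\quad \bar s=\inf\{s>0:\CLS(\mu_s)\le3s\}. $$
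\end{theorem}

Theorem \ref{thm:LSI} describes the coefficient up to the half-blurring time. After that time, the log-Sobolev constant gives way to the subgaussian constant. The following is our main result.

\begin{theorem}\label{thm:main}
For any probability measure $\mu$ on $\RR^n$ and any $s>0$,
\begin{equation}\label{eq:main}
\frac{\CSG(\mu)}{\CSG(\mu)+s}\le\eKL(\mu,s)\le\frac{\CSG(\mu)}{s}+200\,\frac{s_*(\mu)^2}{s^2}.
\end{equation}
The left-hand side is understood as $1$ when $\CSG(\mu)=\infty$.
\end{theorem}

By \eqref{eq:main} and \eqref{KOupper} we have $\CSG(\mu)\le s_*(\mu)\le\CLS(\mu)$. Hence the two sides of \eqref{eq:main} differ by at most $201\,s_*(\mu)^2/s^2$, and $s_*(\mu)$ may be replaced by $\CLS(\mu)$. In terms of blurring times, whenever $\CSG(\mu)<\infty$,
\begin{equation}\label{KLtime}
-\CSG(\mu)\le s^{\mathrm{KL}}_\mu(\alpha)-\frac{\CSG(\mu)}{\alpha}\le200\,\frac{s_*(\mu)^2}{\CSG(\mu)}\qquad(0<\alpha<1).
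\end{equation}

\begin{corollary}\label{cor:limit}
For any probability measure $\mu$ on $\RR^n$,
$$\lim_{s\to\infty}s\cdot\eKL(\mu,s)=\CSG(\mu)\in(0,\infty].$$
\end{corollary}

Gaussian measures attain the lower bound in \eqref{eq:main}. The upper bound is optimal up to the value of the constant $200$, however large the ratio $s_*/\CSG$ is:

\begin{proposition}\label{prop:optimal}
For every integer $N\ge100$ there is a measure $\mu$ on $\RR^{N+1}$ with $\CSG(\mu)=1$ and $\sqrt N/4\le s_*(\mu)\le2\sqrt N$, such that
$$ \eKL(\mu,s)\ge\frac{\CSG(\mu)}{s}+\frac1{48}\cdot\frac{s_*(\mu)^2}{s^2}\qquad\text{for all } s\ge8s_*(\mu). $$
\end{proposition}

Under a transport or log-Sobolev inequality, the error term takes a finer form.

\begin{theorem}\label{thm:T}
There are universal constants $C,c>0$ such that if $\CT(\mu)<\infty$, then for all $s>0$,
$$
\eKL(\mu,s)\le\frac{\CSG(\mu)}s+C\,\frac{\CT(\mu)-\CSG(\mu)}{s}\left(\frac{\CSG(\mu)}{s}+e^{-cs/\CT(\mu)}\right).
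$$
The same bound holds with $\CLS(\mu)$ in place of $\CT(\mu)$.
\end{theorem}

\subsection{Main results on log-concave measures}

For log-concave $\mu$, the recently proved Kannan-Lov\'asz-Simonovits conjecture \cite{SZ,BKL,BK,Mil} states that $\CP(\mu)\le C\|\Cov(\mu)\|_{op}$. The preprint \cite{OAI} proves Bizeul's conjecture \cite{Biz} that $\CLS(\mu)\le C\,\CSG(\mu)$. In both statements $C$ is universal. Together with \eqref{KOupper} and the lower bounds in \eqref{eq:chi} and \eqref{eq:main}, these results determine the two coefficients up to a universal factor. Inserting them in \eqref{chitime} and \eqref{KLtime} removes that factor from the leading term.

\begin{corollary}\label{cor:lc}
For any log-concave $\mu$ and $0<\alpha<1$, with universal implied constants,
$$
s^{\chi^2}_\mu(\alpha)=\|\Cov(\mu)\|_{op}\Big(\frac1\alpha+O(1)\Big),\qquad
s^{\mathrm{KL}}_\mu(\alpha)=\CSG(\mu)\Big(\frac1\alpha+O(1)\Big).
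$$
\end{corollary}

Corollary \ref{cor:lc} is the only statement here that relies on those works.

\medskip
The two bounds in \eqref{KOlower} suggest that perhaps $\eKL(\mu,s)\ge e^{-s/\CLS(\mu)}$. This would follow from the convexity of $s\mapsto\log D(\nu_s\|\mu_s)$, which was left open in \cite{KO}. Both statements are false. Set $\Psi(t)=1-t$ for $0\le t\le1/2$, and $\Psi(t)=1/(4t)$ for $t\ge1/2$.

\begin{proposition}\label{prop:exp}
Let $\mu^R$ be the probability measure on $[0,R]$ with density proportional to $e^{-x}$. Then for every $t>0$,
$$ \limsup_{R\to\infty}\ \eKL\big(\mu^R,\,t\,\CLS(\mu^R)\big)\le\Psi(t). $$
Thus the bound $1-s/\CLS(\mu)$ in \eqref{KOlower} is optimal throughout the range $s\le\CLS(\mu)/2$. Furthermore, for large $R$ there is a measure $\nu$ with $0<D(\nu\|\mu^R)<\infty$ for which $s\mapsto\log D(\nu_s\|\mu^R_s)$ is not convex on $[0,\infty)$.
\end{proposition}

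We have not determined the optimal lower bound in terms of $\CLS(\mu)$ in the remaining range.

\begin{question}
Is $\eKL(\mu,s)\ge\CLS(\mu)/(4s)$ for all log-concave $\mu$ and all $s\ge\CLS(\mu)/2$? By Corollary \ref{cor:limit}, this would imply that $\CLS(\mu)\le4\,\CSG(\mu)$.
\end{question}

\subsection{Related Work}

The closest works are \cite{KO} and \cite{LZ}. Contraction under the simultaneous heat flow was studied earlier by Chen, Chewi, Salim and Wibisono \cite{CCSW} in their analysis of the proximal sampler. The converse statements in \cite{KO,LZ} require log-concavity. Chen and Niles-Weed \cite{CNW} found the asymptotics of $D(\nu_s\|\mu_s)$ and $W_2(\nu_s,\mu_s)$ for a \emph{fixed} pair of measures. These explain the leading term in \eqref{eq:main}, in view of \eqref{dualSG}. The difficulty addressed here is uniformity in $\nu$ and in the dimension. Log-Sobolev inequalities for Gaussian convolutions are proved under tail assumptions by Chen, Chewi and Niles-Weed \cite{CCNW}, whose result we use for Corollary \ref{cor:limit}.

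\medskip
Several of our tools are borrowed. Lemma \ref{lem:shift} is an instance of the shifted composition rule of Altschuler and Chewi \cite{AC}, and the special case $D(\nu_s\|\mu_s)\le W_2^2(\nu,\mu)/(2s)$ is classical \cite{BGL}. The proof of Proposition \ref{prop:T2} runs the length argument of Otto and Villani \cite{OV} along the proximal sampler. Lemma \ref{lem:opt} is in the spirit of the variational description of $\eKL$ in \cite{AGKN} and of the method of \cite{FGJ}. In Section \ref{sec:chi} we use the Hermite expansion of the variance (see \cite{HK}) and separate each derivative from its mean, as is done in \cite{BK} for a different purpose. The main new ingredient is Proposition \ref{prop:key}, where a mutual information argument shows that a centered displacement is hard to estimate from a noisy observation.

\medskip
Throughout, $P_sf(x)=\EE f(x+\sqrt sZ)$, and $Z,Z_1,Z_2,\ldots$ are standard Gaussian vectors, independent of each other and of everything else.

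\section{$\chi^2$-divergence and the Hermite expansion}\label{sec:chi}

Let $X\sim\mu$. We begin with an inequality that interpolates between the covariance and the Poincar\'e constant.

\begin{lemma}\label{lem:interp}
Let $G:\RR^n\to\RR$ be smooth and Lipschitz, $p=\EE\nabla G(X)$ and $v=\EE|\nabla G(X)-p|^2$. Then for $0<\theta<1$,
$$ \Var\, G(X)\le\big(\sigma^2+\theta(\CP-\sigma^2)\big)\big(|p|^2+v/\theta\big). $$
\end{lemma}

\begin{proof}
Write $G(x)=(1-\theta)\,p\cdot x+H(x)$, so that $\EE|\nabla H(X)|^2=\theta^2|p|^2+v$. By the triangle inequality and the Poincar\'e inequality,
$$
\sqrt{\Var\,G(X)}\le\sqrt{(1-\theta)\sigma^2}\,\sqrt{(1-\theta)|p|^2}+\sqrt{\theta\CP}\,\sqrt{\theta|p|^2+v/\theta}.
$$
Now apply the Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chi}]
Let $Y=X+\sqrt sZ$. The lower bound is the squared correlation of $u\cdot X$ and $u\cdot Y$, where $u$ is a top eigenvector of $\Cov(\mu)$.

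By the symmetry of the maximal correlation, $\echi(\mu,s)$ is the supremum of $\Var\,F(X)/\Var\,g(Y)$ over bounded measurable $g$, where $F=P_sg$. All derivatives of such an $F$ are bounded. Set $w_j=s^j/j!$ and
$$
p_k=\EE\nabla^kF(X),\qquad v_k=\EE|\nabla^kF(X)-p_k|^2,\qquad S_k=\sum_{j>k}w_j\,\EE|\nabla^jF(X)|^2,
$$
where tensors carry the Hilbert-Schmidt norm. Expanding $z\mapsto g(x+\sqrt sz)$ in Hermite polynomials gives $\Var\,g(x+\sqrt sZ)=\sum_{j\ge1}w_j|\nabla^jF(x)|^2$. Hence
\begin{equation}\label{hermite}
\Var\,g(Y)=v_0+S_0 .
\end{equation}
We claim that $w_{k+1}v_k\le c_kS_k$ for $k=N,\ldots,0$. For $k=N$ this follows from the Poincar\'e inequality. Assume it for $k+1$, and let $\theta=c_{k+1}/(c_{k+1}+s/(k+2))$. Then
$$
S_k=w_{k+1}\big(|p_{k+1}|^2+v_{k+1}\big)+S_{k+1}\ge w_{k+1}\big(|p_{k+1}|^2+v_{k+1}/\theta\big).
$$
By Lemma \ref{lem:interp}, summed over the entries of $\nabla^kF$, the right-hand side is at least $w_{k+1}v_k/c_k$. This proves the claim. For $k=0$ it reads $sv_0\le c_0S_0$, so \eqref{hermite} yields $v_0\le\frac{c_0}{c_0+s}\Var\,g(Y)$.
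\end{proof}

To deduce \eqref{chitime}, put $u=1/\alpha-1$ and $B=2\CP(\CP-\sigma^2)$. At $s=\sigma^2u+B/\sigma^2$, the case $N=1$ gives $c_0\le\sigma^2+B/(\sigma^2u)=s/u$, and therefore $\echi(\mu,s)\le\alpha$.

\section{From contraction to functional inequalities}

In this section we prove Theorem \ref{thm:LSI} and the lower bound in Theorem \ref{thm:main}. It is immediate from the definition that
\begin{equation}\label{submult}
\eKL(\mu,s+t)\le\eKL(\mu,s)\,\eKL(\mu_s,t).
\end{equation}

\begin{lemma}\label{lem:shift}
For any probability measures $\mu,\nu,\xi$ and $s>0$,
$$ D(\nu_s\|\mu_s)\le D(\xi\|\mu)+\frac{W_2^2(\nu,\xi)}{2s}. $$
In particular, taking $\xi=\mu$, we have $\eKL(\mu,s)\le\CT(\mu)/s$.
\end{lemma}

\begin{proof}
Let $(A,A')$ be a coupling of $\nu$ and $\xi$, and let $X\sim\mu$. By the chain rule and the convexity of $D$, the divergence of the law of $(A',A+\sqrt sZ)$ from the law of $(X,X+\sqrt sZ)$ is at most $D(\xi\|\mu)+\EE|A-A'|^2/(2s)$. Pass to the second marginals.
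\end{proof}

\begin{lemma}\label{lem:back}
Let $\xi=f\mu_s$ be a probability measure with $D(\xi\|\mu_s)<\infty$, and let $\zeta=(P_sf)\,\mu$. Then
$$ W_2^2(\xi,\zeta_s)\le2s\,\big(D(\xi\|\mu_s)-D(\zeta\|\mu)\big). $$
\end{lemma}

\begin{proof}
Reweight the law of $(X,X+\sqrt sZ)$ by $f$ evaluated at the second coordinate. The new law has marginals $\zeta$ and $\xi$. Let $\kappa_x$ be the conditional law of its second coordinate given the first. By the chain rule,
\begin{equation}\label{chain}
D(\xi\|\mu_s)-D(\zeta\|\mu)=\int D\big(\kappa_x\,\|\,\cN(x,s\,\id)\big)\,d\zeta(x).
\end{equation}
The measures $\xi$ and $\zeta_s$ are the $\zeta$-averages of $\kappa_x$ and of $\cN(x,s\,\id)$. The lemma follows from the convexity of $W_2^2$ and the Gaussian transport inequality.
\end{proof}

\begin{proposition}\label{prop:T2}
Let $0<\eta<1$, and suppose that $D(\nu_s\|\mu_s)\le\eta\,D(\nu\|\mu)$ for all $\nu$. Then
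$$ \CT(\mu_s)\le\frac s{1-\eta}\qquad\text{and}\qquad\CSG(\mu)\le\frac{s\eta}{1-\eta}. $$
\end{proposition}

\begin{proof}
Let $\xi^0$ satisfy $D(\xi^0\|\mu_s)<\infty$. Define $\xi^{k+1}=(\zeta^k)_s$, where $\zeta^k$ is associated with $\xi^k$ as in Lemma \ref{lem:back}, and put $d_k=D(\xi^k\|\mu_s)$. Then $d_{k+1}\le\eta\,D(\zeta^k\|\mu)\le\eta\,d_k$, and
$$ W_2^2(\xi^k,\xi^{k+1})\le2s\,(d_k-d_{k+1}/\eta). $$
Since $d_k\to0$, the measures $\xi^k$ converge to $\mu_s$ in total variation. By the lower semicontinuity of $W_2$ and the Cauchy-Schwarz inequality,
$$
W_2^2(\xi^0,\mu_s)\le\Big(\sum_{k\ge0}W_2(\xi^k,\xi^{k+1})\Big)^2\le2s\sum_{k\ge0}\eta^k\cdot\sum_{k\ge0}\Big(\frac{d_k}{\eta^k}-\frac{d_{k+1}}{\eta^{k+1}}\Big)\le\frac{2s\,d_0}{1-\eta}.
$$
This is the first inequality. The second follows since $\CSG(\mu)+s=\CSG(\mu_s)\le\CT(\mu_s)$.
\end{proof}

The second inequality of Proposition \ref{prop:T2} is the lower bound in Theorem \ref{thm:main}.

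\begin{proof}[Proof of Theorem \ref{thm:LSI}]
We may assume that $\eta=\eKL(\mu,s)<1$. By truncation, it suffices to test the log-Sobolev inequality on locally Lipschitz functions $f$ with $\int f\,d\mu_{s+t}=1$ that lie between two positive constants. Set
$$ \xi^2=f\mu_{s+t},\qquad\xi^1=(P_tf)\,\mu_s,\qquad\xi^0=(P_{s+t}f)\,\mu, $$
and let $d_2,d_1,d_0$ be their divergences from $\mu_{s+t},\mu_s,\mu$, respectively. Write $E=d_2-d_0$. By \eqref{chain} at time $s+t$ and the Gaussian log-Sobolev inequality,
\begin{equation}\label{Ebound}
E\le\frac{s+t}2\int\frac{|\nabla f|^2}f\,d\mu_{s+t}.
\end{equation}
It remains to bound $d_0$ in terms of $E$.

Let $\kappa_y$ be the probability measure proportional to $f\cdot\cN(y,t\,\id)$, and set $e(y)=D(\kappa_y\|\cN(y,t\,\id))$. Then $\xi^2=\int\kappa_y\,d\xi^1(y)$, and $\int e\,d\xi^1=d_2-d_1$ by \eqref{chain}. According to \eqref{dualSG}, we have $|b(\kappa_y)-y|^2\le2t\,e(y)$. Thus for any $y'\in\RR^n$,
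\begin{align}
D\big(\kappa_y\|\cN(y',t\,\id)\big)&=e(y)+\frac{(b(\kappa_y)-y)\cdot(y-y')}t+\frac{|y-y'|^2}{2t}\nonumber\\
&\le\Big(1+\frac st\Big)\Big(e(y)+\frac{|y-y'|^2}{2s}\Big).\label{recenter}
\end{align}
By Lemma \ref{lem:back}, there is a coupling $(A,A')$ of $\xi^1$ and $(\xi^0)_s$ with $\EE|A-A'|^2\le2s(d_1-d_0)$. Given $(A,A')$, draw $A''$ from $\kappa_A$, so that $A''\sim\xi^2$. Compare the law of $(A',A'')$ with the law of $(Y,Y+\sqrt tZ)$, where $Y\sim\mu_s$. Data processing, the chain rule, convexity and \eqref{recenter} give
$$
d_2\le D\big((\xi^0)_s\|\mu_s\big)+\EE\,D\big(\kappa_A\|\cN(A',t\,\id)\big)\le\eta\,d_0+\Big(1+\frac st\Big)E .
$$
Since $d_2=d_0+E$, this means that $(1-\eta)d_0\le(s/t)E$. Combining with \eqref{Ebound} proves \eqref{eq:LSI}.

In the other direction, \eqref{submult} and \eqref{KOupper}, applied to $\mu_s$, give
\begin{equation}\label{otherdir}
\eKL(\mu,s+t)\le\frac{\CLS(\mu_s)}{\CLS(\mu_s)+t}.
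\end{equation}
The right-hand inequality in \eqref{eq:twosided} follows from \eqref{eq:LSI} with $t=s$. The left-hand one follows from \eqref{otherdir} with both times equal to $s/2$, since $\CLS(\mu_{s/2})\ge s/2$. The equality of the two infima follows from \eqref{eq:LSI} and \eqref{otherdir} with small $t$. Finally, if $\eKL(\mu,h)\le1/2$ then $\CLS(\mu_{2h})\le6h$ by \eqref{eq:LSI}, while if $\CLS(\mu_h)\le3h$ then $\eKL(\mu,4h)\le1/2$ by \eqref{otherdir}.
\end{proof}

\section{Large-time bounds for the KL-divergence}

\subsection{Two subgaussian measures under the heat flow}

The next proposition splits the displacement between two measures into a translation and a centered part. The translation contributes to the divergence at order $1/s$. The contribution of the centered part carries an extra small factor.

\begin{proposition}\label{prop:key}
Let $\mu$ and $\nu$ have finite subgaussian constants. Set $m=b(\nu)-b(\mu)$ and $w^2=W_2^2(\nu,\mu)-|m|^2$. If $s=h+2\ell$ with $h,\ell>0$, then
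$$
2D(\nu_s\|\mu_s)\le\frac{|m|^2}s+\frac{w^2}\ell\left(\sqrt{\eKL(\mu,h)}+\frac{\sqrt{\CSG(\mu)}+\sqrt{\CSG(\nu)}}{\sqrt\ell}\right)^2 .
$$
\end{proposition}

\begin{proof}
Write an optimal coupling as $X\sim\mu$ and $X+m+V\sim\nu$, so that $\EE V=0$ and $\EE|V|^2=w^2$. By H\"older's inequality,
$$\CSG(V)\le L:=\Big(\sqrt{\CSG(\mu)}+\sqrt{\CSG(\nu)}\Big)^2.$$
Abbreviate $\eta=\eKL(\mu,h)$ and $\delta=(\sqrt\eta+\sqrt{L/\ell})^2$.

\medskip\noindent\emph{Step 1: $V$ is hard to estimate.} For $r>0$ consider
$$ Y=X+\sqrt h\,Z_1,\qquad W=V+\sqrt\ell\,Z_2,\qquad U=V+\sqrt r\,Z_3 . $$
The mutual information across a Gaussian channel satisfies $I(U;V)\le w^2/(2r)$ and $I(W;V)\le w^2/(2\ell)$. Applying the definition of $\eta$ to the conditional laws of $X$ given $U$, and then data processing, we get
$$ I(U;Y)\le\eta\,I(U;X)\le\eta\,I(U;V)\le\frac{\eta w^2}{2r}. $$
Since $W$ is conditionally independent of $(U,Y)$ given $V$,
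$$ I(U;W|Y)\le I(U,Y;W)\le I(V;W)\le\frac{w^2}{2\ell}. $$
The vector $U$ is centered, $\CSG(U)\le L+r$, and $\EE[U|Y,W]=\EE[V|Y,W]$. Apply \eqref{dualSG} to the conditional laws of $U$ given $(Y,W)$, and average. This yields
$$
\EE\big|\EE[V|Y,W]\big|^2\le2(L+r)\,I(U;Y,W)\le(L+r)\Big(\frac\eta r+\frac1\ell\Big)w^2 .
$$
Taking the infimum over $r$,
\begin{equation}\label{hard}
\EE\big|\EE[V|Y,W]\big|^2\le\delta w^2 .
\end{equation}

\noindent\emph{Step 2: contraction of the centered part.} For $0\le t\le1$, let $\rho_t$ be the law of $Y_t=X+tV+\sqrt{h+\ell}\,Z$, and let $v_t(y)=\EE[V|Y_t=y]$. The pair $(V,Y_t)$ has the same law as
$$ \big(V,\ Y+tW+\sqrt{(1-t^2)\ell}\,Z_4\big). $$
Hence $\int|v_t|^2d\rho_t\le\delta w^2$, by \eqref{hard} and Jensen's inequality. For any smooth, compactly supported $\phi$,
$$ \frac d{dt}\int\phi\,d\rho_t=\EE\,\nabla\phi(Y_t)\cdot V=\int\nabla\phi\cdot v_t\,d\rho_t . $$
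A solution of this continuity equation satisfies $W_2(\rho_0,\rho_1)\le\int_0^1\|v_t\|_{L^2(\rho_t)}dt$, see \cite[Theorem 8.3.1]{AGS}. Therefore
\begin{equation}\label{W2contr}
W_2^2(\rho_0,\rho_1)\le\delta w^2 .
\end{equation}

\noindent\emph{Step 3: the translation.} Note that $\rho_0=\mu_{h+\ell}$, and that $\nu_{h+\ell}$ is the translate of $\rho_1$ by $m$. Let $\xi$ be the translate of $\rho_0$ by $\frac{h+\ell}s\,m$. By the convexity of $D$,
$$ D(\xi\|\mu_{h+\ell})\le\frac{(h+\ell)|m|^2}{2s^2}. $$
Since $\rho_0$ and $\rho_1$ have the same barycenter,
$$ W_2^2(\nu_{h+\ell},\xi)=\frac{\ell^2|m|^2}{s^2}+W_2^2(\rho_0,\rho_1). $$
Lemma \ref{lem:shift}, applied to $\mu_{h+\ell},\nu_{h+\ell},\xi$ at time $\ell$, together with \eqref{W2contr}, gives
$$
2D(\nu_s\|\mu_s)\le\frac{(h+\ell)|m|^2}{s^2}+\frac{\ell|m|^2}{s^2}+\frac{\delta w^2}\ell=\frac{|m|^2}s+\frac{\delta w^2}\ell. \qedhere
$$
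\end{proof}

\subsection{Choosing the test measure}

A general test measure $\nu$ may have a very large subgaussian constant. An extremal one, however, satisfies a strong data-processing inequality of its own.

\begin{lemma}\label{lem:opt}
Suppose that $\CSG(\mu)<\infty$. Let $s>0$, $0<a<\eKL(\mu,s)$ and $\beta\ge0$. Then there is a compactly supported $\nu$ with $0<D(\nu\|\mu)<\infty$ such that
\begin{equation}\label{optpos}
D(\nu_s\|\mu_s)+\frac\beta2|b(\nu)-b(\mu)|^2>a\,D(\nu\|\mu)
\end{equation}
and
\begin{equation}\label{optSG}
\CSG(\nu)\le\min\Big\{\frac{sa}{1-a},\ \frac a\beta\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the functional
$$ \Phi(\xi)=D(\xi_s\|\mu_s)+\frac\beta2|b(\xi)-b(\mu)|^2-a\,D(\xi\|\mu). $$
There is a measure $\xi$ with $aD(\xi\|\mu)<D(\xi_s\|\mu_s)$. When we condition it on larger and larger balls, its divergence from $\mu$ converges to $D(\xi\|\mu)$, while $D(\xi_s\|\mu_s)$ is lower semicontinuous. Thus $\Phi$ takes a positive value on the set $\mathcal P(B)$ of probability measures on some closed ball $B$.

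For $\xi\in\mathcal P(B)$, the density of $\xi_s$ lies between $c\,e^{-|y|^2/s}$ and $Ce^{-|y|^2/(4s)}$, with constants independent of $\xi$. The density of $\mu_s$ is bounded and obeys a lower bound of the same form. By dominated convergence, $\xi\mapsto D(\xi_s\|\mu_s)$ is finite and weakly continuous on $\mathcal P(B)$. So $\Phi$ is upper semicontinuous on this weakly compact set, and it attains its maximum at some $\nu$. As $\Phi(\nu)>0$, we have \eqref{optpos} and $0<D(\nu\|\mu)<\infty$.

Let $g=\log(d\nu_s/d\mu_s)$, which grows at most quadratically. The function
$$ G(x)=P_sg(x)+\beta\,(b(\nu)-b(\mu))\cdot x $$
is bounded on $B$. Let $\nu^*$ be the probability measure proportional to $e^{G/a}1_B\,\mu$, and set
$$ R(\xi)=D(\xi_s\|\nu_s)+\frac\beta2|b(\xi)-b(\nu)|^2\ge0 . $$
For $\xi\in\mathcal P(B)$ we have, with constants $c_1,c_2$ independent of $\xi$,
$$
\Phi(\xi)=R(\xi)+\int G\,d\xi-a\,D(\xi\|\mu)+c_1=R(\xi)-a\,D(\xi\|\nu^*)+c_2 .
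$$
Since $R(\nu)=0$, the inequality $\Phi(\nu)\ge\Phi(\nu^*)$ forces $\nu=\nu^*$. The inequality $\Phi(\xi)\le\Phi(\nu)$ then reads
$$ D(\xi_s\|\nu_s)+\frac\beta2|b(\xi)-b(\nu)|^2\le a\,D(\xi\|\nu), $$
and it holds for all $\xi\ll\nu$. Now \eqref{optSG} follows from Proposition \ref{prop:T2} and from \eqref{dualSG}, both applied to $\nu$.
\end{proof}

\subsection{Proofs of the upper bounds}

In this subsection $K=\CSG(\mu)$ and $\eta(s)=\eKL(\mu,s)$. Whenever $\nu$ is produced by Lemma \ref{lem:opt}, we write $d=D(\nu\|\mu)$ and $m=b(\nu)-b(\mu)$. Thus $|m|^2\le2Kd$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound was proved in Proposition \ref{prop:T2}. For the upper bound we may assume that $s_*(\mu)<\infty$. It suffices to prove that $\eta(s)\le K/s+200h^2/s^2$ for every $h>s_*(\mu)$. As $\eta(h)\le1/2$, Proposition \ref{prop:T2} gives
$$ K\le h,\qquad\CT(\mu_h)\le2h . $$
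By \eqref{submult} and Lemma \ref{lem:shift}, we have $\eta(s)\le h/(s-h)$ for $s>h$. Hence $\eta(s)\le2h/s$ for all $s>0$, which settles the case $s\le50h$.

Let $s>50h$ and $0<a<\eta(s)$, and take $\nu$ from Lemma \ref{lem:opt} with $\beta=0$. Then
$$ \CSG(\nu)\le\frac{sa}{1-a}\le\frac{sh}{s-2h}\le1.1\,h . $$
We apply Proposition \ref{prop:key} to the pair $\mu_h,\nu_h$, dividing the remaining time $s'=s-h$ into three equal parts. The barycenters of this pair differ by $m$, and
\begin{gather*}
\CSG(\mu_h)\le2h,\qquad\CSG(\nu_h)\le2.1\,h,\qquad\eKL(\mu_h,s'/3)\le6h/s',\\
W_2^2(\nu_h,\mu_h)\le4h\,D(\nu_h\|\mu_h)\le2hd .
\end{gather*}
Since $3(2\sqrt2+\sqrt{2.1})^2\le55$, we obtain from \eqref{optpos} that
$$ 2ad<2D(\nu_s\|\mu_s)\le\frac{2Kd}{s'}+\frac{6hd}{s'}\cdot\frac{55h}{s'} . $$
Finally, $K/s'\le K/s+h^2/(s')^2$ and $s'\ge0.98\,s$. Therefore
$$ a<\frac Ks+\frac{166\,h^2}{(s')^2}\le\frac Ks+\frac{200\,h^2}{s^2}, $$
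and we let $a$ tend to $\eta(s)$.
\end{proof}

To deduce \eqref{KLtime}, put $B=200\,s_*(\mu)^2$. At $s=K/\alpha+B/K$ we have $\eta(s)\le(K+B\alpha/K)/s=\alpha$.

\begin{proof}[Proof of Corollary \ref{cor:limit}]
If $K=\infty$ then $\eta\equiv1$. If $K<\infty$ then $\iint e^{\eps|x-x'|^2}d\mu(x)d\mu(x')<\infty$ for some $\eps>0$. It is proved in \cite{CCNW} that under this condition $\CLS(\mu_h)<\infty$ for all sufficiently large $h$. Thus $s_*(\mu)<\infty$ by \eqref{otherdir}, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
Write $T=\CT(\mu)\ge K$. We first prove a bound that loses a constant factor in the leading term, namely
\begin{equation}\label{crude}
\eta(s)\le\frac{30K}s+2^{1-s/(32T)}\qquad(s>0).
\end{equation}
Let $0<a<\eta(s)$, and take $\nu$ from Lemma \ref{lem:opt} with $\beta=a/(2K)$. Then $\CSG(\nu)\le2K$. Since $\frac\beta2|m|^2\le ad/2$, inequality \eqref{optpos} gives $ad<2D(\nu_s\|\mu_s)$. Apply Proposition \ref{prop:key}, using $w^2\le2Td$ and $2(1+\sqrt2)^2\le12$, and let $a$ tend to $\eta(s)$. We get
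\begin{equation}\label{rec}
\eta(s)\le\frac{2K}s+\frac{4T}\ell\,\eta(s-2\ell)+\frac{24KT}{\ell^2}\qquad(0<\ell<s/2).
\end{equation}
With $\ell=8T$ this yields $\eta(s)\le\frac12\eta(s-16T)+K/(2T)$ for $s>16T$. By induction,
$$\eta(s)\le K/T+2^{1-s/(16T)}\qquad(s>0).$$
Inserting this in \eqref{rec} with $\ell=s/4$ proves \eqref{crude} for $s\ge32T$. For smaller $s$ it is trivial.

Next we show that for all $s>0$,
\begin{equation}\label{boot}
s\,\eta(s)\le K+\eps\,(T-K),\qquad\text{where}\quad\eps=105\,\eta(s/3).
\end{equation}
If $\eps\ge1$ this follows from Lemma \ref{lem:shift}. Otherwise $\eta(s)\le1/2$. Let $0<a<\eta(s)$, and take $\nu$ from Lemma \ref{lem:opt} with $\beta=0$. By Proposition \ref{prop:T2} and \eqref{optSG}, both $K$ and $\CSG(\nu)$ are at most $2s\,\eta(s)\le2s\,\eta(s/3)$. Apply Proposition \ref{prop:key} with $h=\ell=s/3$. As $3(1+2\sqrt6)^2\le105$,
$$
2sad<|m|^2+\eps w^2=(1-\eps)|m|^2+\eps\,W_2^2(\nu,\mu)\le2d\,\big((1-\eps)K+\eps T\big).
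$$
This proves \eqref{boot}. The theorem follows by bounding $\eta(s/3)$ in \eqref{boot} via \eqref{crude}. The resulting bound is increasing in $T$, so $T$ may be replaced by $\CLS(\mu)$.
\end{proof}

\section{Examples}

\subsection{Proof of Proposition \ref{prop:optimal}}

Let $B$ be uniform on $\{\pm1\}$, let $G$ be an independent standard Gaussian vector in $\RR^N$, and let $\mu$ be the law of
$$ X=\big(B,\ 1_{\{B=1\}}\,G\big). $$
For $(a,\theta)\in\RR\times\RR^N$ we have $\EE e^{(a,\theta)\cdot X}\le e^{|\theta|^2/2}\cosh a$. Since $\Var\,B=1$, it follows that $\CSG(\mu)=1$.

\medskip\noindent\emph{Lower bound on $\eKL$.} Write $X+\sqrt sZ=(Y_0,Y')$. The statistics
$$ A_1=Y_0,\qquad A_2=\frac2N\Big(|Y'|^2-N\Big(s+\frac12\Big)\Big) $$
are conditionally independent given $B$, and both have conditional mean $B$. Their mean squared errors as estimators of $B$ are $v_1=s$ and $v_2\le8(s+1)^2/N$. The squared correlation of $B$ and $A_1/v_1+A_2/v_2$ equals $r/(1+r)$, where $r=1/v_1+1/v_2$. Thus
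\begin{equation}\label{exlow}
\eKL(\mu,s)\ge\echi(\mu,s)\ge\frac r{1+r},\qquad r\ge\frac1s+\frac N{8(s+1)^2}.
\end{equation}
At $s=\sqrt N/4$ we have $r>1$, so $s_*(\mu)\ge\sqrt N/4$. For $s\ge2\sqrt N\ge20$ we have $r\ge r_0:=1/s+N/(9s^2)$, and $r_0^2\le(\frac1{50}+\frac1{162})N/s^2$. Hence
\begin{equation}\label{exlow2}
\eKL(\mu,s)\ge r_0-r_0^2\ge\frac1s+\frac N{12s^2}\qquad(s\ge2\sqrt N).
\end{equation}

\noindent\emph{Upper bound on $s_*$.} Let $\mu^\pm$ be the law of $X$ given $B=\pm1$. Then $\mu^-$ is a point mass and $\CT(\mu^+)=1$. Any $\xi\ll\mu$ has the form $q\,\xi^++(1-q)\mu^-$ with $\xi^+\ll\mu^+$. By the chain rule and Pinsker's inequality,
$$ D(\xi\|\mu)\ge2(q-\tfrac12)^2+q\,D(\xi^+\|\mu^+). $$
Put $\zeta=q\mu^++(1-q)\mu^-$. The Gibbs variational principle gives
$$\int\log\frac{d\zeta_s}{d\mu_s}\,d\xi_s\le D(\xi_s\|\zeta_s)+\log\big(1+\chi^2(\zeta_s\|\mu_s)\big).$$
Using convexity, Lemma \ref{lem:shift} and $\mu_s\ge\mu_s^-/2$, we obtain
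$$
D(\xi_s\|\mu_s)\le2D(\xi_s\|\zeta_s)+\chi^2(\zeta_s\|\mu_s)\le\frac{2q}sD(\xi^+\|\mu^+)+2(q-\tfrac12)^2\chi^2(\mu^+_s\|\mu^-_s).
$$
Therefore $\eKL(\mu,s)\le\max\{2/s,\ \chi^2(\mu^+_s\|\mu^-_s)\}$. For $s>1$, a Gaussian integral gives
$$ 1+\chi^2(\mu^+_s\|\mu^-_s)=e^{4/s}(1-s^{-2})^{-N/2}, $$
which is less than $e^{0.33}<3/2$ at $s=2\sqrt N$. Thus $s_*(\mu)\le2\sqrt N$. Since $8s_*(\mu)\ge2\sqrt N$, the proposition follows from \eqref{exlow2}. \qed

\subsection{Proof of Proposition \ref{prop:exp}}

First let $\mu$ be any log-concave measure with $T=\CT(\mu)<\infty$. Given $\nu$ and $0\le u\le1$, let $\xi$ be the point on the Wasserstein geodesic from $\nu$ to $\mu$ at distance $uW_2(\nu,\mu)$ from $\nu$. By displacement convexity \cite{McC}, we have $D(\xi\|\mu)\le(1-u)D(\nu\|\mu)$. Lemma \ref{lem:shift} gives $\eKL(\mu,s)\le1-u+u^2T/s$. Minimizing over $u$,
\begin{equation}\label{Psi}
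\eKL(\mu,s)\le\Psi\big(s/(4T)\big).
\end{equation}
The function $\Psi$ is continuous and decreasing, and $\CLS(\mu^R)<\infty$. So the first assertion will follow once we show that, as $R\to\infty$,
\begin{equation}\label{consts}
\CT(\mu^R)\le(1+o(1))\,R/2,\qquad\CLS(\mu^R)\ge(1-o(1))\,2R .
\end{equation}

Talagrand \cite{Tal} proved that for $0<\lambda<1$, the optimal cost of transporting the measure $\frac12e^{-|x|}dx$ to any other probability measure, for the cost function
$$ c_\lambda(|x-y|),\qquad c_\lambda(r)=\Big(\frac1\lambda-1\Big)\big(e^{-\lambda r}-1+\lambda r\big), $$
is at most the divergence of the latter measure from the former. Since $c_\lambda$ is increasing, this inequality passes to images under $1$-Lipschitz maps. The measure $\mu^R$ is such an image, under $x\mapsto-\log\big(e^{-R}+(1-e^{-R})e^{-|x|}\big)$. The ratio $c_\lambda(r)/r^2$ is decreasing, and distances in $[0,R]$ are at most $R$. Hence $2\CT(\mu^R)\le R^2/c_\lambda(R)$. For $\lambda=R^{-1/2}$ we have $c_\lambda(R)\ge R(1-R^{-1/2})^2$, which proves the first part of \eqref{consts}.

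For the second part, fix a smooth function $\phi$ supported in $(-1,0)$ with $\int\phi^2=1$. Let $\nu=f\mu^R$ have Lebesgue density $q(x)=R^{-1/2}\phi^2((x-R)/\sqrt R)$. Then $D(\nu\|\mu^R)=R-O(\sqrt R)$, while
$$ \int\frac{(f')^2}f\,d\mu^R=\int\Big(\frac{q'}q+1\Big)^2q=1+O(1/R). $$
This proves \eqref{consts}.

Finally, write $\mu=\mu^R$, and suppose that $s\mapsto\log D(\nu_s\|\mu_s)$ is convex on $[0,\infty)$ whenever $0<D(\nu\|\mu)<\infty$. Then $\eKL(\mu,h)\le\eKL(\mu,s)^{h/s}$ for $0<h<s$. By \eqref{KOlower}, the left-hand side is at least $1-h/\CLS(\mu)$. Letting $h\to0$ gives $\eKL(\mu,s)\ge e^{-s/\CLS(\mu)}$. For large $R$ this fails at $s=\CLS(\mu)/2$, because $\Psi(1/2)=1/2<e^{-1/2}$. \qed

\end{document}
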